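# A complete criterion for optimal higher-order Sobolev inequalities with lower-order remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the closed Riemannian manifolds on which the Sobolev inequality of order $k$ holds with the Euclidean constant and an $H^l$ remainder, for all $n>2k$ and $0\le l<k$. The criterion involves finitely many local curvature invariants, of which we compute the first two. For the $L^2$ remainder this gives an explicit answer for $k=3$ in every dimension, and for every $k$ when $n\le 2k+5$.

## 1. Introduction

Let $(M,g)$ be a smooth closed manifold of dimension $n>2k\ge4$. Let $\Delta=-\operatorname{div}\nabla$, and let $R,\mathrm{Ric},W,\mathrm{Rm}$ be the scalar, Ricci, Weyl and Riemann curvatures. For an integer $0\le l<k$ put
$$h=\tfrac n2,\quad a=h-k,\quad b=h+k,\quad m=k-l,\quad p=\tfrac na,\quad q=\tfrac nb .$$
Let $K$ be the best constant in $\|u\|_p^2\le K\langle\Delta^ku,u\rangle$ on $\mathbb R^n$. We say that $(I_{k,l})$ holds if, for some $B$,
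$$\|u\|_p^2\le K\int_M|\Delta^{k/2}u|^2\,dv_g+B\|u\|_{H^l}^2\qquad\text{for all }u\in H^k(M).$$

### Previous results

The inequality $(I_{k,k-1})$ always holds. This is due to Hebey–Vaugon [HV] in order one, Hebey [H] in order two, and Carletti [C] and Zeitler [Z] in general.

For weaker remainders, the best results I know are those of Carletti and Robert [CR] on $(I_{k,0})$:

* It holds if $n=2k+1$, if $R<0$, or if $g$ is flat.
* It fails if $n\ge2k+2$ and $R>0$ somewhere.
* It is equivalent to $R\le0$ if $n\in\{2k+2,2k+3\}$, or if $k=2$ and $n\ge6$.
* It fails if $k\ge3$, $n\ge2k+4$, and $g$ is Ricci-flat but not flat.

Apart from Ricci-flat metrics, this leaves open the case $k\ge3$, $n\ge2k+4$, $\max R=0$. The intermediate remainders $0<l<k-1$ are raised in [CR] but not treated.

### New results

An *invariant of weight $j$* is a universal $O(n)$-invariant polynomial in the tensors $\nabla^i\mathrm{Rm}$, homogeneous of weight $j$ when $\nabla^i\mathrm{Rm}$ has weight $i+2$. In §3 we define, by a finite recursion depending only on $(n,k)$, invariants $e_j$ of weight $2j$ for the integers $1\le j\le a$. If $a$ is an integer, $e_a$ is a positive multiple of the $a$-th heat invariant. Set
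$$\mathcal P(x,\mu)=\sum_{1\le j<\min(a,m)}e_j(x)\mu^{2j}+\mathbf 1_{\{a\in\mathbb N,\ a<m\}}\,e_a(x)\,\mu^{2a}\log\tfrac1\mu,$$
$$\omega(\mu)=\begin{cases}\mu^{2\min(a,m)}&\text{if }a\ne m,\\ \mu^{2a}\log\frac1\mu&\text{if }a=m.\end{cases}$$

**Theorem 1.** *$(I_{k,l})$ holds if and only if there is $C$ such that $\mathcal P(x,\mu)\le C\omega(\mu)$ for all $x\in M$ and $0<\mu\le\frac12$.*

For $n\ge2k+4$ define
$$\Theta=|W|^2-\kappa_{n,k}|\mathrm{Ric}|^2-6\Delta R .$$
Here $\kappa_{n,k}=\frac{n-6}{n-2}$ if $n=2k+4$, and otherwise $\kappa_{n,k}$ is given by (17). We prove that $\kappa_{n,k}>0$ in all cases.

**Theorem 2.**

(a) *If $m=1$ or $n=2k+1$, then $(I_{k,l})$ holds. In all other cases $R\le0$ is necessary. It is sufficient if $m=2$ or $n\le2k+3$.*

(b) *Let $m\ge3$, $n\ge2k+4$ and $R\le0$. Then $(I_{k,l})$ holds if $\Theta<0$ on $\{R=0\}$, and fails if $\Theta>0$ somewhere on $\{R=0\}$.*

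(c) *In the following cases, $(I_{k,l})$ holds if and only if $R\le0$ and $\Theta\le C\,\mathfrak m(|R|)$ on $M$ for some $C$, where $\mathfrak m(0)=0$.*

| Case | $\mathfrak m(t)$ |
|---|---|
| $m\ge3,\ n=2k+4$ | $1/\log(2+1/t)$ |
| $m\ge3,\ n=2k+5$ | $t^{1/3}$ |
| $m=3,\ n=2k+6$ | $(t\log(2+1/t))^{1/2}$ |
| $m=3,\ n\ge2k+7$ | $t^{1/2}$ |

**Corollary.** *In the cases of* (c), *a scalar-flat manifold satisfies $(I_{k,l})$ if and only if $|W|^2\le\kappa_{n,k}|\mathrm{Ric}|^2$. A locally conformally flat one does so if and only if $R\le0$.*

For example, let $k\ge3$, $n=2k+4$ and $2\le j\le n-2$. Consider the product of a round $S^j$ and a closed hyperbolic $(n-j)$-manifold, with scalar curvatures $1$ and $-1$. Then
$$\Theta=|\mathrm{Rm}|^2-|\mathrm{Ric}|^2=-\frac{j-3}{j(j-1)}-\frac{n-j-3}{(n-j)(n-j-1)}.$$
So $(I_{k,0})$ holds exactly when $3\le j\le n-3$. In particular, it can hold with $R\equiv0$ and $W$ nowhere zero.

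**Theorem 3.** *If $|\mathrm{Rm}|^2\le-CR$ for some $C>0$, then $(I_{k,l})$ holds for all admissible $k$ and $l$.*

Theorem 3 contains both the case $R<0$ and the flat case of [CR]. It also covers all metrics of nonpositive sectional curvature, for which $|\mathrm{Rm}|\le-C_nR$.

### Method

We work with a fixed value of $B$ and do not use the pointwise blow-up analysis of [CR]. The argument is a finite-dimensional reduction in the tradition of Bianchi–Egnell [BE], Li–Ricciardi [LR] and Brendle [Br]. We build the approximate extremals from the integral equation (compare [HZ]), where faster decay permits an expansion to the required order. Cheng [Ch] made a related fourth-order computation, with an optimised quadratic correction, for the logarithmic Sobolev inequality.

## 2. Preliminaries

### 2.1 Euclidean facts

Write $\langle X\rangle=(1+|X|^2)^{1/2}$ and $z=X-Y$. Put
$$U=\langle X\rangle^{-2a},\qquad F=U^{p-1}=\langle X\rangle^{-2b},\qquad V=\int UF,\qquad d\nu=V^{-1}UF\,dX.$$
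Then $\Delta^kU=\lambda F$ with $\lambda=4^k\Gamma(b)/\Gamma(a)$. The Euclidean extremals are the multiples of translates and dilates of $U$ [Lb]. Hence $\mathsf K:=\lambda K=V^{2/p-1}$.

Let $c_0|z|^{-2a}$ be the kernel of $\lambda\Delta^{-k}$, and define
$$T[\Psi]\phi(X)=\frac{c_0}{U(X)}\int|z|^{-2a}\Psi(X,Y)F(Y)\phi(Y)\,dY,\qquad T_0=T[1].$$
Stereographic projection identifies $\nu$ with the normalised measure on $S^n$. On the space $\mathcal H_j$ of spherical harmonics of degree $j$, the operator $T_0$ acts as $\tau_j=\prod_{i<j}\frac{a+i}{b+i}$ [Be]. Note that $\tau_1=q-1=1/(p-1)$. With $\mathcal H=\mathcal H_0\oplus\mathcal H_1$, it follows that
$$\int U^{p-2}w^2\le\tau_2\lambda^{-1}\langle\Delta^kw,w\rangle\quad\text{if }w\in\dot H^k(\mathbb R^n),\ \ w/U\perp\mathcal H\text{ in }L^2(\nu).\tag{1}$$

Splitting into $|Y|<|X|/2$, $|Y|>2|X|$ and the remaining region gives
$$\int|z|^{-\sigma}\langle Y\rangle^tF(Y)\,dY\le C\langle X\rangle^{t-\sigma}\qquad(0<\sigma\le2a,\ \ 0\le t<2k+\sigma).\tag{2}$$
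Let $E_t$ be the space of functions bounded by a multiple of $\langle X\rangle^t$. Then $E_t\subset L^1(\nu)$ for $t<n$.

### 2.2 Kernels

For $B\ge1$ let
$$A=A_B=\lambda^{-1}\big(\Delta^k+B(1+\Delta)^l\big),\qquad\|u\|_A^2=\langle Au,u\rangle,\qquad Q_B(u)=\|u\|_p^2/\|u\|_A^2 .$$
Then $(I_{k,l})$ says that $Q_B\le\mathsf K$ for some $B$.

Put $\mathcal G=\frac{\lambda}{\Gamma(k)}\int_0^1t^{k-1}e^{-t\Delta}dt$. Integration by parts in $t$ shows that $\mathcal G$ inverts $\lambda^{-1}\Delta^k$ modulo a smoothing operator. Let $d$ be the distance. Integrating the heat kernel expansion $(4\pi t)^{-h}e^{-d^2/4t}\sum t^j\Phi_j$ [BGM] gives, near the diagonal,
$$\mathcal G=c_0d^{-2a}\sum_{0\le j<a}\frac{\Gamma(a-j)}{4^j\Gamma(a)}d^{2j}\Phi_j+c_1\Phi_a\log\frac1d+O(1),\qquad c_1>0.\tag{3}$$
Terms involving $\Phi_a$ or $e_a$ are omitted throughout when $a\notin\mathbb N$.

Modulo smoothing operators, $D_B:=\mathcal G-A^{-1}$ equals $\lambda^{-1}BA^{-1}(1+\Delta)^l\mathcal G$. It is therefore a classical pseudodifferential operator with principal symbol $\lambda B|\xi|^{-2k-2m}$. By the standard kernel asymptotics [T, Ch. 7], there is $c_2>0$ such that, as $d\to0$,
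$$D_B=(c_2B+o(1))\,d^{2m-2a}\ \text{ if }m<a,\qquad D_B=c_2B\log\tfrac1d+O_B(1)\ \text{ if }m=a.\tag{4}$$

If $m>a$, the kernel of $D_B$ is continuous, and
$$\min_xD_B(x,x)\to\infty\quad\text{as }B\to\infty.\tag{5}$$
To see this, expand $D_B-D_1=A_1^{-1}-A_B^{-1}$ in eigenfunctions. Its diagonal increases with $B$ to the diagonal eigenfunction sum of $A_1^{-1}$. That sum dominates a positive multiple of $\int_0^1t^{k-1}e^{-t\Delta}(x,x)\,dt=\infty$. Dini's theorem gives (5).

### 2.3 Rescaling

Fix $\delta$ less than a quarter of the injectivity radius. Use normal coordinates on $B_\delta(x)$, with volume density $\theta$. Let $\Omega=\{|X|<\delta/\mu\}$ and $\rho=\mu\langle X\rangle$, so that $\rho$ is bounded on $\Omega$. For $u$ on $M$ and $f$ on $\mathbb R^n$ define
$$u^\sharp(X)=(\mu^n\theta(\mu X))^{1/p}u(\mu X),\qquad f_\flat(\mu X)=(\mu^n\theta(\mu X))^{-1/q}f(X)\qquad(X\in\Omega),$$
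both extended by zero. These maps are isometries of $L^p$ and $L^q$, respectively, between $B_\delta(x)$ and $\Omega$. Also $\langle f_\flat,u\rangle=\int fu^\sharp$.

Define $\Psi$ by requiring that $c_0|z|^{-2a}\Psi(X,Y)$ equal $(\theta(X)\theta(Y))^{1/p}$ times the first term of (3). We can write $d^2=G_{ij}(X,Y)z^iz^j$ with $G_{ij}=\delta_{ij}+O(|X|^2+|Y|^2)$ smooth. Taylor's formula then gives, for every $r$ and uniformly in $x$,
$$\Psi=\sum_{i<r}\Psi_i+O\big((|X|+|Y|)^r\big),\qquad\Psi_0=1,\quad\Psi_1=0.$$
Each $\Psi_i$ is symmetric in $X$ and $Y$. It is a polynomial in $(X,Y,z/|z|)$, homogeneous of degree $i$ in $(X,Y)$ and even in $z/|z|$. Its coefficients are universal curvature polynomials of weight $i$ at $x$.

Put $T_i=T[\Psi_i]$. By (2), $T_i$ maps $E_t$ to $E_{t+i}$ when $t\ge0$ and $t+i<n$.

## 3. Proof of Theorem 1

### 3.1 Correctors and the invariants $e_j$

For $2\le i\le a$ we choose $\phi_i\in E_i\cap\mathcal H^\perp$, $\eta_i\in\mathbb R$ and $\ell_i\in\mathcal H_1$. Writing $\phi=\sum\mu^i\phi_i$, and similarly $\eta$ and $\ell$, we require the identity of formal series
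$$\Big[\sum_i\mu^iT_i(1+\phi)\Big]^{p-1}=(1+\eta)(1+\phi)+\ell\quad\bmod\mu^{\lfloor a\rfloor+1}.\tag{6}$$
If $a<2$, the sums $\phi,\eta,\ell$ are zero.

At order $i$, equation (6) reads $(1-L)\phi_i+\eta_i+\ell_i=r_i$. Here $L=(p-1)T_0$, and $r_i\in E_i\subset L^2(\nu)$ is determined by the earlier terms. Take $\eta_i+\ell_i$ to be the projection of $r_i$ on $\mathcal H$.

On $\mathcal H^\perp$ the operator $1-L$ is invertible, and its inverse preserves $E_i$. Indeed,
$$(1-L)^{-1}=\sum_{j<J}L^j+L^J(1-L)^{-1},$$
and $L^J$ maps $L^2$ to $L^\infty$ for large $J$, because $\tau_j=O(j^{-2k})$. So (6) has a unique solution. It depends polynomially and $O(n)$-equivariantly on the curvature jet, and $\phi_i$ has weight $i$.

Set $\phi_0=1$, set the undefined $\phi_i$ equal to zero, and let $\psi_i=\sum_jT_{i-j}\phi_j\in E_i$ for $2\le i<2a$. Define $e_j$ for $j<a$ by the formal expansion
$$\frac{\big(\int(1+\sum\mu^i\psi_i)^p\,d\nu\big)^{2/p}}{\int(1+\phi)(1+\sum\mu^i\psi_i)\,d\nu}=1+\sum_{1\le j<a}e_j\mu^{2j}\quad\bmod\mu^{2a}.\tag{7}$$
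The coefficient of $\mu^i$ on the left is an invariant of weight $i$. It vanishes for odd $i$ because $-\mathrm{Id}\in O(n)$. If $a\in\mathbb N$, put
$$e_a(x)=c_1V^{-1}\Big(\int F\Big)^2\Phi_a(x,x).$$

### 3.2 Approximate extremals

Define
$$f=(F(1+\phi))_\flat,\qquad v=v_{x,\mu}=A^{-1}f,\qquad N=2\min(a,m),\qquad s=\tfrac N2+\tfrac14.$$
Note that $\mu^{2s}=o(\omega)$.

**Proposition 4.** *Fix $B$. As $\mu\to0$, uniformly in $x$,*
$$\big\||v|^{p-2}v-(1+\eta)f-(F\ell)_\flat\big\|_q=O_B(\mu^s),\tag{8}$$
$$Q_B(v)/\mathsf K=1+\mathcal P(x,\mu)+\big(r(x,\mu)-\beta_B(x)+o(1)\big)\,\omega(\mu).\tag{9}$$
*Here $|r|\le C_0$ with $C_0$ independent of $B$, each $\beta_B$ is continuous, and $\min\beta_B\to\infty$ as $B\to\infty$.*

*Proof.* The kernel of $A^{-1}$ is $O_B(d^{-2a})$. Also $\|f\|_1=O(\mu^a)$, and $f=O(\mu^b)$ outside $B_{\delta/2}(x)$. Hence $v=O_B(\mu^a)$ outside $B_\delta(x)$.

On $\Omega$ write $v^\sharp=U(1+\psi'+\psi'')$. Here $1+\psi'$ comes from the first term of (3), and $\psi''$ comes from the remaining kernel
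$$\mathcal N=c_1\Phi_a\log\tfrac1d+O(1)-D_B.$$
The function $\psi'$ is independent of $B$, and
$$\psi'=\sum_{2\le i<2a}\mu^i\psi_i+O(\rho^{2a}).$$
Indeed, the discarded Taylor terms and the terms added for $Y\notin\Omega$ are all bounded by $C\mu^{2a}(\langle X\rangle+\langle Y\rangle)^{2a}$, so (2) applies. Since $\mathcal N=O_B(d^{N-1/4-2a})$, estimate (2) also gives $\psi''=O_B(\rho^{N-1/4})$. In particular $v^\sharp\to U$ in $L^p$.

We have $s\le N-\frac14$. So (6) and Taylor's formula give
$$|v^\sharp|^{p-2}v^\sharp=F\big[(1+\eta)(1+\phi)+\ell+O_B(\rho^s)\big]\quad\text{on }\Omega.$$
As $s<b$, we have $\|F\rho^s\|_q=O(\mu^s)$. Outside the ball, $|v|^{p-1}=O_B(\mu^b)$. This proves (8).

Next, $|\psi''|(|\phi|+|\psi'|+|\psi''|)=O_B(\rho^{N+1/2})$, and $N+\frac12<n$. Therefore
$$V^{-1}\|v\|_p^p=\int_\Omega|1+\psi'|^pd\nu+p\int_\Omega\psi''d\nu+o(\omega),$$
$$V^{-1}\|v\|_A^2=V^{-1}\langle f,v\rangle=\int_\Omega(1+\phi)(1+\psi')\,d\nu+\int_\Omega\psi''d\nu+o(\omega).$$
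By (7),
$$Q_B(v)/\mathsf K=1+\sum_{1\le j<a}e_j\mu^{2j}+O(\mu^{2a})+\int_\Omega\psi''d\nu+o(\omega),$$
where the $O$-term is independent of $B$. Finally,
$$\int_\Omega\psi''d\nu=\frac{\mu^{2a}}V\iint_{\Omega^2}F(X)F(Y)(1+\phi(Y))\big(\theta(\mu X)\theta(\mu Y)\big)^{1/p}\mathcal N(\mu X,\mu Y)\,dX\,dY.$$

Use $\log\frac1d=\log\frac1\mu-\log|z|+O(1)$ and $\int\langle X\rangle F<\infty$. The first two terms of $\mathcal N$ then contribute $e_a\mu^{2a}\log\frac1\mu+O(\mu^{2a})$, independently of $B$.

By (4) and dominated convergence, the last term contributes $-(\beta_B+o(1))\omega$, where
$$V\beta_B(x)=\begin{cases}c_2B\iint|z|^{2m-2a}F(X)F(Y)&\text{if }m\le a,\\ D_B(x,x)\,(\int F)^2&\text{if }m>a.\end{cases}$$
The terms in $e_j$ that do not occur in $\mathcal P$ are $O(\omega)$. Together with (5), this proves (9). ∎

### 3.3 Reduction

**Proposition 5.** *Fix $B$. Suppose that $u_i\rightharpoonup0$ in $H^k(M)$, $\|u_i\|_p^p=V$ and $Q_B(u_i)\ge\mathsf K$. Along a subsequence there are $x_i\in M$ and $\mu_i\to0$ such that*
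$$Q_B(u_i)\le Q_B(v_{x_i,\mu_i})+O(\mu_i^{2s}).$$

*Proof.* **Concentration.** For every $\varepsilon>0$, the Sobolev inequality holds on $M$ with constant $K+\varepsilon$ and an $H^{k-1}$ remainder [M]. Lions' concentration–compactness lemma [Ln] therefore gives $|u_i|^pdv_g\rightharpoonup V\delta_{x_*}$ for some $x_*$.

Since $u_i\to0$ in $H^{k-1}$, cutting off on slowly shrinking balls about $x_*$ produces an extremising sequence for the Euclidean inequality. Such sequences are precompact modulo translations and dilations [Ln]. So, up to sign, $u_i^\sharp\to U$ in $L^p$ for suitable centres $\bar x_i\to x_*$ and scales $\bar\mu_i\to0$. Recentring the normal coordinates is harmless, because the rescaled transition maps converge to the identity in $C^1_{\rm loc}$.

**Choice of parameters.** For $(Z,t)$ in a small closed ball about $(0,1)$, take $x=\exp_{\bar x_i}(\bar\mu_iZ)$ and $\mu=t\bar\mu_i$, with parallel frames. Put
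$$w=\frac{\langle f,v\rangle}{\langle f,u_i\rangle}u_i-v,\qquad\text{so that}\quad\langle Av,w\rangle=\langle f,w\rangle=0.$$
Uniformly in $(Z,t)$, we have $u_i^\sharp\to t^aU(Z+t\,\cdot)$ in $L^p$. Hence the continuous maps
$$(Z,t)\mapsto\big(\ell'\mapsto\langle(F\ell')_\flat,w\rangle\big)\in\mathcal H_1^*$$
converge uniformly to a smooth map that vanishes at $(0,1)$. Its differential there is invertible, because the functions $\partial_jU/U$ and $a+X\cdot\nabla U/U$ form a basis of $\mathcal H_1$.

By Brouwer degree, the maps have zeros $(Z_i,t_i)\to(0,1)$. These define $x_i$ and $\mu_i$. For these parameters, $\|w\|_p\to0$, and (8) gives
$$\int|v|^{p-2}vw=O(\mu^s\|w\|_A).$$

**Coercivity.** We may assume $w\ne0$. Let $w_\infty$ be a weak $L^p$ limit of $w^\sharp/\|w\|_A$. This sequence is also bounded in $H^k_{\rm loc}$. By lower semicontinuity, $w_\infty\in\dot H^k$ and $\langle\Delta^kw_\infty,w_\infty\rangle\le\lambda$. The orthogonality conditions pass to the limit and give $w_\infty/U\perp\mathcal H$. By Rellich's theorem on balls, Hölder's inequality outside them, and (1),
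$$\|w\|_A^{-2}\int|v|^{p-2}w^2\to\int U^{p-2}w_\infty^2\le\tau_2<\frac1{p-1}.$$

**Conclusion.** Use the elementary inequality
$$|v+w|^p\le|v|^p+p|v|^{p-2}vw+\big(\tfrac{p(p-1)}2+\varepsilon\big)|v|^{p-2}w^2+C_\varepsilon|w|^p$$
and the concavity of $t^{2/p}$. Both $\|v\|_p^p$ and $\|v\|_A^2$ tend to $V$, and $\|w\|_p^p=o(\|w\|_A^2)$. With $y=\|w\|_A/\|v\|_A$ we obtain, for some $c>0$,
$$Q_B(u_i)=Q_B(v+w)\le Q_B(v)\,\frac{1+C\mu^sy+(1-c)y^2}{1+y^2}\le Q_B(v)(1+C'\mu^{2s}).\qquad∎$$

### 3.4 End of the proof

The condition in Theorem 1 only concerns small $\mu$. If $Q_B\le\mathsf K$ for some $B$, it follows from (9).

Conversely, suppose $\mathcal P\le C\omega$. Fix $B$ with $\min\beta_B>C+C_0+2$. By (9), $Q_B(v_{x,\mu})\le\mathsf K(1-\omega(\mu))$ for all $x$ and all small $\mu$.

If $(I_{k,l})$ fails, then for each integer $i\ge B$ there is $u_i$ with $\|u_i\|_p^p=V$ and $Q_i(u_i)>\mathsf K$. These functions are bounded in $H^k$, tend to zero in $L^2$, and satisfy $Q_B(u_i)>\mathsf K$. Proposition 5 gives $\mathsf K<\mathsf K(1-\omega(\mu_i))+o(\omega(\mu_i))$, a contradiction. ∎

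## 4. The terms linear in curvature, and Theorem 3

Let $U_i=\Delta^iU$ for $0\le i\le k$. These functions are positive, since $U_k=\lambda F$ and the others are its Riesz potentials. For $i<k$ they are radial and strictly superharmonic, so their radial derivatives are negative away from $0$. Thus
$$\Lambda:=\frac1{\lambda V}\sum_{i=0}^{k-1}\nabla U_i\cdot\nabla U_{k-1-i}>0\quad\text{on }\mathbb R^n\setminus\{0\}.$$
Since $\Lambda=O(\langle X\rangle^{-n-2a})$, the moments $M_j=\int|X|^{2j}\Lambda$ are finite for $j<a$.

**Lemma 6.** *Let $1\le j<a$. Suppose that $\theta=1+\vartheta+O(|X|^{2j+1})$, where $\vartheta$ is a homogeneous polynomial of degree $2j$ with mean $\bar\vartheta$ on the unit sphere. Then*
$$e_j(x)=-\frac{2(2j+1)}{n+2j}M_j\bar\vartheta.$$

*Proof.* Let $u=\chi\,\mu^{-a}U(\cdot/\mu)$, where $\chi$ is a fixed radial cut-off in $B_\delta(x)$. On radial functions, $\Delta_g=\Delta-(\partial_r\log\theta)\partial_r$. Hence
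$$\lambda^{-1}\Delta_g^ku=\big(F+\mu^{2j}F_1+O(\rho^{2j+1/2}\langle X\rangle^{-n})\big)_\flat,$$
where
$$F_1=\frac{\vartheta F}q-\frac1\lambda\sum_{i=0}^{k-1}\Delta^i(\nabla\vartheta\cdot\nabla U_{k-1-i})=O(\langle X\rangle^{2j-n}).$$
Since $\mathcal G$ is a parametrix and $\|u\|_1=O(\mu^a)$, we have $(\lambda^{-1}\mathcal G\Delta_g^ku)^\sharp=u^\sharp+O(\mu^{2a})$.

Expand this identity in $\mu$ at a fixed $X$. All the integrals converge because $2j+\frac12<2a$. We get
$$T_i1=0\quad(0<i<2j),\qquad U\,T_{2j}1+\lambda\Delta^{-k}F_1=\vartheta U/p.$$
So $\phi_i=\psi_i=0$ for $0<i<2j$, and (7) gives $e_j=\int T_{2j}1\,d\nu$. Integrating by parts,
$$\lambda Ve_j=\frac{2\lambda}p\int\vartheta UF+\sum_{i=1}^{k-1}\int\vartheta U_iU_{k-i}-\lambda V\int\vartheta\Lambda.$$

We may replace $\vartheta$ by its spherical mean. This mean is $\operatorname{div}Z$, where $Z=Z(r)\partial_r$ and $Z(r)=\bar\vartheta r^{2j+1}/(n+2j)$. The first two terms then equal
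$$-2\sum_{i=0}^{k-1}\int(Z\cdot\nabla U_i)\,\Delta U_{k-1-i}=-\lambda V\int(2Z'-\operatorname{div}Z)\Lambda.$$
For the last step, symmetrise in $i\leftrightarrow k-1-i$ and integrate by parts. Therefore $e_j=-2\int Z'\Lambda$. ∎

Let $\bar R(r)\sim\sum_i\bar R_ir^{2i}$ be the Euclidean mean of $R\circ\exp_x$ over the sphere of radius $r$. By Weyl's theorem on invariants and the Bianchi and Ricci identities, an invariant of weight $2j$ is a multiple of $\Delta^{j-1}R$, modulo terms at least quadratic in the curvature. Hence
$$e_j=\gamma_j\bar R_{j-1}+(\text{terms at least quadratic}).\tag{10}$$

To find $\gamma_j$, use the metric $dr^2+r^2(1+r^{2j})^2g_{S^{n-1}}$ at the origin. There the nonlinear terms vanish, $\bar\vartheta=n-1$, and $\bar R_{j-1}=-2(2j+1)(n+2j-2)\bar\vartheta$. For $j<a$, Lemma 6 gives
$$\gamma_j=\frac{M_j}{(n+2j)(n+2j-2)}=\int_0^\infty r^{2j-2}\,d\sigma(r).\tag{11}$$
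Here $\sigma$ is the image of the measure $\frac12t^{n-1}(1-t^2)\,dt\otimes|X|^2\Lambda\,dX$ on $(0,1)\times\mathbb R^n$ under $(t,X)\mapsto t|X|$. It has a positive density on $(0,\infty)$.

If $a\in\mathbb N$, then also $\gamma_a>0$. This is because the linear part of $\Phi_a(x,x)$ is $\frac{a\cdot a!}{(2a+1)!}(-\Delta)^{a-1}R$ [BGØ]. In particular, $e_1=\gamma_1R$ with $\gamma_1>0$ whenever $a\ge1$.

**Proof of Theorem 3.** The hypothesis implies $R\le0$. Let $J$ be the largest integer less than $\min(a,m)$. By Theorem 1, it suffices to show $\mathcal P\le C\mu^{2J+2}$ for small $\mu$. This is clear if $J=0$. Otherwise put
$$\pi(r)=-\sum_{i<J}\bar R_i(\mu r)^{2i},\qquad\|\pi\|=\sum_{i<J}|\bar R_i|\mu^{2i}.$$
For bounded $r$, uniformly in $x$,
$$0\le-\bar R(\mu r)=\pi(r)+O(\mu^{2J}).\tag{12}$$

*Linear terms.* By equivalence of norms on polynomials, $\int_0^1|\pi|\,d\sigma\ge2c\|\pi\|$ for some $c>0$. Choose $r_0\ge1$, independent of $\pi$, with $\int_{r_0}^\infty|\pi|\,d\sigma\le c\|\pi\|$. On $[0,r_0]$, (12) gives $\pi\ge|\pi|-C\mu^{2J}$. By (11),
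$$\sum_{j=1}^J\gamma_j\bar R_{j-1}\mu^{2j}=-\mu^2\int\pi\,d\sigma\le-c\mu^2\|\pi\|+C\mu^{2J+2}.$$

*The logarithmic term.* If it is present, then $a=J+1$. Expanding the inequality $\bar R(\sqrt\mu)\le0$ and multiplying by $\mu^J$ gives $\bar R_J\mu^{2J}\le\mu\|\pi\|+C\mu^{2J+1}$. As $\gamma_a>0$, the linear part of this term is at most $C\mu^3\log\frac1\mu\,(\|\pi\|+\mu^{2J})$.

*Nonlinear terms.* Apply equivalence of norms to the Taylor polynomial of $\mathrm{Rm}$, and then use the hypothesis and (12):
$$\sum_{i\le2J}\mu^{2i}|\nabla^i\mathrm{Rm}(x)|^2\le C\mu^{-n}\int_{|X|<\mu}|\mathrm{Rm}|^2dX+C\mu^{2J}\le C(\|\pi\|+\mu^{2J}).$$
Each nonlinear monomial in $\mu^{2j}e_j$ contains at least two factors of the form $\mu^{i+2}\nabla^i\mathrm{Rm}$. These monomials therefore contribute at most $C\mu^4\log\frac1\mu\,(\|\pi\|+\mu^{2J})$ to $\mathcal P$.

For small $\mu$, the three contributions sum to at most $C\mu^{2J+2}$. ∎

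## 5. The invariant $e_2$

**Proposition 7.** *If $a\ge2$, then $e_2=\alpha\Theta+\alpha'R^2$ for constants $\alpha>0$ and $\alpha'$, and $\kappa_{n,k}>0$.*

For $a=2$ this follows from the classical formula [BGM]
$$\Phi_2(x,x)=\tfrac1{180}\big(|\mathrm{Rm}|^2-|\mathrm{Ric}|^2-6\Delta R\big)+\tfrac1{72}R^2\tag{13}$$
and the identity $|\mathrm{Rm}|^2=|W|^2+\frac4{n-2}|\mathrm{Ric}|^2-\frac{2}{(n-1)(n-2)}R^2$.

Assume from now on that $a>2$. By Weyl's theorem, $e_2$ is a linear combination of $|W|^2$, $\Delta R$, $|\mathrm{Ric}|^2$ and $R^2$. Its coefficients may be computed on germs of metrics.

### Step 1: the coefficients of $|W|^2$ and $\Delta R$

Suppose that $\mathrm{Ric}$ and $\nabla\mathrm{Ric}$ vanish at $x$. The expansion of the volume density [GV] then satisfies the hypothesis of Lemma 6 with $j=2$ and
$$\bar\vartheta=-\frac{|W|^2-6\Delta R}{120\,n(n+2)}.$$
On such germs $|W|^2$ and $\Delta R$ are linearly independent. To see this, use $\delta_{ij}-\frac13W_{irjs}X^rX^s$ and the radial metric of §4 with $j=2$. So $e_2$ has the stated form for some real $\kappa_{n,k}$, with
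$$\alpha=\frac{M_2}{12n(n+2)(n+4)}>0.$$

### Step 2: a formula valid in other charts

Suppose $R(x)=0$. In normal coordinates, $T_21$ is even, and its integral against any bounded radial function is a multiple of $R(x)$. So $T_21\perp\mathcal H$. Equation (6) gives $(\tau_1-T_0)\phi_2=T_21$ and $\psi_2=\tau_1\phi_2$. The quadratic terms in (7) cancel, leaving $e_2=\int\psi_4\,d\nu$. That is,
$$e_2=\int T_41\,d\nu+\big\langle(\tau_1-T_0)^{-1}T_21,\,T_21\big\rangle_{L^2(\nu)}.\tag{14}$$

We claim that (14) remains true when the $T_i$ are computed in any chart $\exp_x(X+O(|X|^3))$ in which $T_21\perp\mathcal H$. Consider all families
$$f_\mu=\big(F(1+\mu^2\varphi+O(\rho^3))\big)_\flat$$
supported in a small fixed neighbourhood of $x$, where $\varphi\in E_2$ is smooth and $|\nabla\varphi|\in E_1$. This class does not depend on the chart. Indeed, a change of chart with cubic part $Z$ replaces $\varphi$ by $\varphi+Z\cdot\nabla\log F+q^{-1}\operatorname{div}Z$.

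Let $\Pi$ be the projection on $\mathcal H^\perp$. By parity, $\int T_31\,d\nu=0$. Expanding with (2) and (3) gives
$$\frac{\langle\mathcal Gf_\mu,f_\mu\rangle}{\mathsf K\|f_\mu\|_q^2}=1+\mu^4\Big[\int T_41\,d\nu+2\langle T_21,\varphi\rangle-\langle(\tau_1-T_0)\Pi\varphi,\Pi\varphi\rangle\Big]+o(\mu^4).$$
The left side is independent of the chart. The supremum of the bracket over $\varphi$ is the right side of (14). This proves the claim.

Now take $g=e^{2w}dX^2$ with $w=O(|X|^2)$, in the chart $X$. Its Schouten tensor at $0$ is $S=-\nabla^2w(0)$; write $S(z)=S(z,z)$. If $\operatorname{tr}S=0$, then at the origin $R=0$ and $\mathrm{Ric}=(n-2)S$. To second order,
$$d^2=e^{w(X)+w(Y)}|z|^2\big(1+\tfrac16S(z)\big),\qquad\Phi_0=1+\tfrac{n-2}{12}S(z).$$
Since $\theta^{1/p}=e^{aw}$, we obtain $\Psi_2=\frac{k-1}6S(z)$. In particular $T_21\perp\mathcal H$, so (14) applies.

### Step 3: a Gaussian representation

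Let $\mathbb E$ denote expectation for the probability density $c_0V^{-1}|z|^{-2a}F(X)F(Y)$. Then $X$ has law $\nu$, and $T_i1=\mathbb E[\Psi_i\mid X]$. This density is proportional to
$$\int_{(0,\infty)^3}(s_1s_2)^{b-1}s_3^{a-1}\,e^{-s_1\langle X\rangle^2-s_2\langle Y\rangle^2-s_3|z|^2}\,ds.$$
Substitute $s_1=\Sigma\xi$, $s_2=\Sigma(1-\xi)$ and $s_3=\Sigma\xi(1-\xi)(1-\zeta)/\zeta$. This represents the law as a mixture with independent parameters
$$\Sigma\sim\mathrm{Gamma}(b),\qquad\xi\sim\mathrm{Beta}(h,h),\qquad\zeta\sim\mathrm{Beta}(k,a).$$
Given the parameters, $X_*=\xi X+(1-\xi)Y$ and $z$ are independent centred isotropic Gaussians. Their coordinate variances are $1/(2\Sigma)$ and $\upsilon=\zeta/(2\Sigma\xi(1-\xi))$. Thus
$$\mathbb E\upsilon^2=\frac{16k(k+1)(n-1)(n-3)}{n(n+2)(n-2)(n-4)(b-1)(b-2)}.$$
Under the law weighted by $\upsilon^2$, the parameters remain independent, with
$$\xi\sim\mathrm{Beta}(h-2,h-2),\qquad\zeta\sim\mathrm{Beta}(k+2,a).\tag{15}$$

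### Step 4: the second term of (14)

For trace-free $S$, this term is an invariant quadratic form in $S$. Define the constant $\Upsilon'\ge0$ by writing it as $\frac{k-1}{180}\Upsilon'|S|^2\,\mathbb E\upsilon^2$. We show that
$$\Upsilon'\le\frac{5(k-1)(k+2)(k+3)}{ak}.\tag{16}$$

Let $\hat z$ be the conditional mean of $z$ given $X=X_*+(1-\xi)z$ and the parameters. Given the parameters, $\hat z$ is an isotropic Gaussian of variance $\upsilon\varrho$, where
$$\frac{\varrho}{1-\varrho}=\frac{(1-\xi)\zeta}{\xi}.$$
Since $S$ is trace-free, $\mathbb E[S(z)\mid X]=\mathbb E[S(\hat z)\mid X]$. Jensen's inequality gives
$$\|T_21\|_{L^2(\nu)}^2\le\tfrac{(k-1)^2}{18}|S|^2\,\mathbb E[\upsilon^2\varrho^2].$$

Let $\mathsf g_t,\mathsf g'_t$ denote independent Gamma variables of shape $t$. Under (15), $\varrho/(1-\varrho)$ has the law of $\zeta\mathsf g_{h-2}/\mathsf g'_{h-2}$. This is stochastically dominated by $\zeta\mathsf g_{h+2}/\mathsf g'_{h-2}$, which has the law of $\mathsf g_{k+2}/\mathsf g'_{h-2}$. So $\varrho$ is dominated by a $\mathrm{Beta}(k+2,h-2)$ variable, and
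$$\mathbb E[\upsilon^2\varrho^2]\le\frac{(k+2)(k+3)}{b(b+1)}\,\mathbb E\upsilon^2.$$
On $\mathcal H^\perp$ we have $\tau_1-T_0\ge\tau_1-\tau_2=\frac{2ak}{b(b+1)}$. This proves (16).

### Step 5: the first term of (14)

For arbitrary $w=O(|X|^2)$, the number $\mathbb E\Psi_4$ is an $O(n)$-invariant polynomial of weight four in the jet of $w$. Hence
$$\mathbb E\Psi_4=t_1|S|^2+t_2(\operatorname{tr}S)^2+t_3\Delta R(0).$$
We find $t_1$ from the products $S^j\times\mathbb H^{n-j}$ with curvatures $\pm1$, for $1\le j\le n-1$.

Write $X=(X',X'')\in\mathbb R^j\times\mathbb R^{n-j}$ and $\epsilon(X)=|X'|^2-|X''|^2$, and let $e^{-2w}=1+\frac12\epsilon(X)+\frac1{16}|X|^4$. The map
$$X\mapsto e^w\big((1-\tfrac14|X|^2,X'),\,(1+\tfrac14|X|^2,X'')\big)$$
is a local isometry from $e^{2w}dX^2$ into the product of the sphere and the hyperboloid. Here $S=\epsilon/2$, so $\mathbb E\Psi_4=\frac n4t_1+t_2(j-h)^2$.

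Let $d_1,d_2$ be the distances in the two factors. Put $P_\pm=4\sin^2\frac{d_1}2\pm4\sinh^2\frac{d_2}2$ and $y=\frac12(X+Y)$. The embedding gives $P_+=e^{w(X)+w(Y)}|z|^2$ and, to fourth order,
$$P_-=\epsilon(z)+P_4,\qquad P_4=-\tfrac12\epsilon(y)\epsilon(z)-\tfrac18\epsilon(z)^2+\tfrac12(y\cdot z)^2-\tfrac12\epsilon(y,z)^2.$$

On an $i$-dimensional space form of curvature $\pm1$, the heat transport equations give
$$\log\Phi_0=\tfrac{i-1}2\big(\pm\tfrac{d^2}6+\tfrac{d^4}{180}\big)+O(d^6),\qquad\frac{\Phi_1}{\Phi_0}=\pm\tfrac{i(i-1)}6-\tfrac{(i-1)(i-3)}{180}d^2+O(d^4).$$
Both quantities add under products. Together with (13) and the Gaussian moments, these formulas express $\mathbb E\Psi_4$ as a polynomial of degree at most four in $j$. It agrees with $\frac n4t_1+t_2(j-h)^2$ at $n-1>4$ values, hence identically. We may therefore find $\frac n4t_1$ by substituting $j=h$ and $\operatorname{tr}\epsilon=0$, even when $n$ is odd.

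With this substitution, and using $(2\arcsin\frac t2)^2=t^2+\frac{t^4}{12}+\frac{t^6}{90}+\cdots$, we have to the required order
$$\log\frac{d^2}{P_+}=\frac{P_-}{12}+\frac{4P_+^2+7P_-^2}{1440},\qquad\log\Phi_0=(h-1)\Big(\frac{P_-}{12}+\frac{7P_+^2+7P_-^2}{1440}\Big),$$
$$\frac{\Phi_1}{\Phi_0}=-\frac{(h-1)(h-3)}{180}P_+,\qquad\Phi_2=-\frac{h(h-1)(h-3)}{90}.$$
Insert these into
$$\Psi=\Big(\frac{d^2}{P_+}\Big)^{-a}\Big[\Phi_0+\frac{d^2\Phi_1}{4(a-1)}+\frac{d^4\Phi_2}{16(a-1)(a-2)}+\cdots\Big].$$
To fourth order, the result is
$$\Psi=1+\frac{k-1}{12}P_-+\frac{k-1}{1440}\big[(5k+2)P_-^2-\Xi P_+^2\big],$$
where
$$\Xi=\frac{3(k+1)}{a-2}+\frac k{a-1}+\frac{(k-1)(h-1)}{(a-1)(a-2)}.$$

We have $\mathbb E\,\epsilon(z)^2=2n\,\mathbb E\upsilon^2$ and $\mathbb E|z|^4=n(n+2)\,\mathbb E\upsilon^2$. Also $y=X_*+(\frac12-\xi)z$, and the contributions of $X_*$ to $\mathbb EP_4$ cancel. Under (15), $(\frac12-\xi)^2$ has mean $\frac1{4(n-3)}$. Hence
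$$\mathbb EP_4=n\Big(\frac{n-2}{8(n-3)}-\frac14\Big)\mathbb E\upsilon^2=-\frac{n(n-4)}{8(n-3)}\,\mathbb E\upsilon^2.$$
It follows that $t_1=-\frac{k-1}{180}\Upsilon\,\mathbb E\upsilon^2$, where
$$\Upsilon=\frac{15(n-4)}{2(n-3)}+(h+1)\Xi-(5k+2).$$

### Step 6: the sign

Choose $w$ with $S\ne0$, $\operatorname{tr}S=0$ and $\Delta R(0)=0$. The last condition is arranged by adding a multiple of $|X|^4$. Then (14) yields
$$\kappa_{n,k}=\frac{(k-1)\,\mathbb E\upsilon^2}{180(n-2)^2\alpha}\,(\Upsilon-\Upsilon').\tag{17}$$
Since $h=a+k$,
$$(h+1)\Xi-(5k+2)=\frac{3(k+1)(k+3)}{a-2}+\frac{k(k+2)}{a-1}+(k-1)\Big[\frac{h+1}{a-2}\cdot\frac{h-1}{a-1}-1\Big].$$
The last bracket exceeds $(2k+3)/a$. Therefore $a\Upsilon>6k^2+15k+6$. By (16),
$$a(\Upsilon-\Upsilon')>k^2-5k+1+\frac{30}k.$$
The right side equals $10$, $5$ and $\frac92$ for $k=2,3,4$, and it is clearly positive for $k\ge5$. This proves Proposition 7. ∎

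## 6. Proof of Theorem 2 and the Corollary

**(a)** If $m=1$ or $a=\frac12$, then $\mathcal P=0$. Otherwise the leading term of $\mathcal P$ is $\gamma_1R\mu^2$, multiplied by $\log\frac1\mu$ if $a=1$. So $\mathcal P/\omega\to+\infty$ wherever $R>0$. If $m=2$ or $a\le\frac32$, this is the only term.

**(b)** Let $L_\mu=\log\frac1\mu$ if $a=2$, and $L_\mu=1$ otherwise. Then
$$\mathcal P=\gamma_1R\mu^2+(e_2+o(1))\mu^4L_\mu,\qquad\omega=o(\mu^4L_\mu).$$
At a zero of $R$ where $\Theta>0$, we get $\mathcal P/\omega\to\infty$. If instead $\Theta<0$ on $\{R=0\}$, then for some $c>0$ we have $e_2\le-c$ near this set and $R\le-c$ elsewhere. Hence $\mathcal P\le0$ for small $\mu$.

**(c)** In these cases $\mathcal P=\gamma_1R\mu^2+e_2\mu^4L_\mu$ exactly. For $R\le0$, the criterion of Theorem 1 says that, for some $C$,
$$e_2\le C\,\mathfrak m_*(\gamma_1|R|/C),\qquad\text{where}\quad\mathfrak m_*(t)=\inf_{0<\mu\le1/2}\frac{t\mu^2+\omega(\mu)}{\mu^4L_\mu}.$$
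Balancing the two terms of the numerator shows that $\mathfrak m_*$ is comparable to $\mathfrak m$ on bounded intervals.

In each of the four cases, $\mathfrak m(t/C)\ge cC^{-1/2}\mathfrak m(t)$ for $C\ge1$. So the criterion is equivalent to $e_2\le C'\mathfrak m(|R|)$ for some $C'$. Since $R^2=O(\mathfrak m(|R|))$, Proposition 7 lets us replace $e_2$ by $\Theta$. ∎

**The Corollary.** The scalar-flat statement is immediate from (c). Suppose that $W=0$ and $R\le0$. From
$$0\ge\bar R(r)=R-\frac{\Delta R}{2n}r^2+O(r^4)$$
we get $-\Delta R\le C|R|^{1/2}$ by optimising in $r$. Since $\kappa_{n,k}>0$, it follows that $\Theta\le C|R|^{1/2}\le C'\mathfrak m(|R|)$. ∎
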